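\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}\newcommand{\T}{\mathbb T}\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}\newcommand{\Q}{\mathbb Q}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}\newcommand{\Ent}{\mathsf H}\newcommand{\ZDM}{\mathrm Z}
\newcommand{\GFF}{\mathrm{GFF}}\newcommand{\Lv}{\mathrm{Lv}}\newcommand{\ShG}{\mathrm{ShG}}
\newcommand{\avg}[1]{\langle #1\rangle}

\title{The Liouville and sinh-Gordon models up to the critical point:\\ analytic coupling and extreme values}
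\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $\beta\in(0,8\pi]$, the critical value included, we couple the massive Liouville and sinh-Gordon fields to the Gaussian free field so that the difference is an entire function, which is non-positive in the Liouville case. The coupling exists on every torus and for every infinite volume limit point. It is assembled from maximal couplings and needs only an entropy bound and the FKG inequality.

We also extend the Polchinski coupling of Hofstetter and Zeitouni to both models and all $\beta\le 8\pi$, and show that for $\beta<8\pi$ their H\"older exponent is optimal for that coupling. Finally, we prove convergence of the maximum and of the extremal process in the same range.
\end{abstract}

\section{Introduction}
\subsection{Model and main results}

This article concerns two Euclidean field theories on the torus $\T_L=\R^2/L\Z^2$, $L\in\N$, with the formal density
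\begin{equation}\label{eq:formal}
\nu_L^{\cE}(d\phi)\propto\exp\Big[-\int_{\T_L}\big(\lambda_+e^{\sqrt\beta\phi_x}+\lambda_-e^{-\sqrt\beta\phi_x}\big)dx\Big]\nu_L^\GFF(d\phi).
\end{equation}
Here $\nu_L^\GFF$ is the Gaussian free field with covariance $(-\Delta+m^2)^{-1}$, $m>0$. For $\lambda>0$, the choice $(\lambda_+,\lambda_-)=(\lambda,0)$ is the Liouville model, $\cE=\Lv$, and the choice $(\lambda/2,\lambda/2)$ is the sinh-Gordon model, $\cE=\ShG$.

Let $\beta\in(0,8\pi]$. Put $a_\epsilon=1$ if $\beta<8\pi$ and $a_\epsilon=\sqrt{\log(1/\epsilon)}$ if $\beta=8\pi$. With a smooth compactly supported mollifier $\rho_\epsilon\ge0$ at scale $\epsilon$, the exponentials in \eqref{eq:formal} are interpreted as the multiplicative chaos measures
\begin{equation}\label{eq:gmc}
M^\pm(\phi)=\lim_{\epsilon\to0}c_\beta\,a_\epsilon\,\epsilon^{\beta/4\pi}e^{\pm\sqrt\beta(\phi*\rho_\epsilon)(x)}dx .
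\end{equation}
The constant $c_\beta>0$ could be absorbed in $\lambda$ and is fixed in Proposition~\ref{prop:lattice}. We set
\begin{equation}\label{eq:model}
V^\pm=\lambda_\pm M^\pm,\qquad V=V^++V^-,\qquad v_0=V(\T_L),\qquad \nu_L^\cE=\cZ_L^{-1}e^{-v_0}\nu_L^\GFF .
\end{equation}
We write $\Omega=\T_1$ and drop the index $L$ when $L=1$. On the lattice $\Omega_\epsilon=\epsilon\Z^2\cap\Omega$, with $\epsilon$ dyadic, the measure $\nu^{\cE_\epsilon}$ has density proportional to $e^{-v_0^\epsilon}$ with respect to the discrete free field $\nu^{\GFF_\epsilon}$, where
\[
v_0^\epsilon=\lambda_+M^{+,\epsilon}(\Omega)+\lambda_-M^{-,\epsilon}(\Omega),\qquad
M^{\pm,\epsilon}=a_\epsilon\,\epsilon^{2+\beta/4\pi}\sum_{x\in\Omega_\epsilon}e^{\pm\sqrt\beta\phi_x}\delta_x .
\]
Lattice fields are extended to $\Omega$ by trigonometric interpolation. We use the parameters
\[
\gamma=\sqrt{\beta/2\pi}\in(0,2],\qquad \eta=2\gamma-\gamma^2/2\in(0,2].
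\]

Hofstetter and Zeitouni \cite[Theorem 1.1]{HZ} coupled the Liouville field on $\Omega$ to the free field for $\beta<8\pi$. Their difference field is non-positive and H\"older continuous of every order below $2-\eta$. Our main result removes the restriction on the regularity and includes the critical point, the sinh-Gordon model and the plane.

\begin{theorem}\label{thm:main}
Let $\beta\in(0,8\pi]$, $\lambda>0$, $\kappa>0$ and $\cE\in\{\Lv,\ShG\}$.
\begin{enumerate}
\item[(i)] The measures $\nu^{\cE_\epsilon}$ converge weakly to $\nu^\cE$ on $H^{-\kappa}(\Omega)$, and the family $(\nu_L^\cE)_{L\in\N}$ is tight on $H^{-\kappa}_{\rm loc}(\R^2)$.
\item[(ii)] Let the law of $\Phi^\cE$ be $\nu_L^\cE$, or any limit point of these measures as $L\to\infty$. Let $\Phi^\GFF$ be the free field of mass $m$ on $\T_L$, respectively on $\R^2$. There is a translation invariant coupling in which
\[
\Phi^\Delta=\Phi^\cE-\Phi^\GFF\quad\text{is a.s.\ the restriction of an entire function on }\C^2 .
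\]
For $\cE=\Lv$ it also satisfies $\Phi^\Delta\le0$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:multiscale}
The coupling is a multiscale one. On $\Omega$ there are deterministic scales $t_n\downarrow0$ and fields $\Phi^\cE_{t_n}$, distributed according to the renormalised measures and independent of the small scale Gaussian fields $\Phi_0^\GFF-\Phi_{t_n}^\GFF$, such that a.s.
\[
\Phi^\cE=\Phi^\cE_{t_n}+(\Phi_0^\GFF-\Phi_{t_n}^\GFF)\qquad\text{for all large }n .
\]
For $\beta<8\pi$ one can also arrange that $\P(\Phi^\Delta\ne0)=O(\lambda)$.
\end{remark}

The almost sure regularity cannot be upgraded to moment bounds for all derivatives.

\begin{proposition}\label{prop:moments}
For $\beta\in(0,8\pi]$, every coupling of $\nu^\cE$ and $\nu^\GFF$ has $\E\|\Phi^\cE-\Phi^\GFF\|_{C^4(\Omega)}=\infty$.
\end{proposition}

Our second result concerns the particular coupling used in \cite{HZ}, which comes from the Polchinski flow. In Section~\ref{ssec:polchinski} we construct it on $\Omega$ for both models and all $\beta\le8\pi$. It has the form $\Phi_t=\Phi_t^\GFF+\Psi_t$, where $t\ge0$ is a scale parameter and $\Phi_0\sim\nu^\cE$. Put
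\[
\omega_\delta(r)=r^{2-\eta}\big(\log(4/r)\big)^{-\gamma/4+\delta},\qquad \partial_y^2f(x)=f(x+y)+f(x-y)-2f(x).
\]
For $\alpha\in(0,2)$, let $\mathcal C^\alpha$ be the H\"older--Zygmund space of continuous $f$ with $\|\partial_y^2f\|_\infty=O(|y|^\alpha)$.

\begin{theorem}\label{thm:polchinski}
Let $\lambda>0$ and $\cE\in\{\Lv,\ShG\}$.
\begin{enumerate}
\item[(i)] Let $\beta\in(0,8\pi]$ and $\delta>0$. The fields $\Psi_t$ are continuous, and there is an a.s.\ finite random variable $K$ such that for all $t\ge0$ and $0<|y|\le r\le1$,
\[
\|\Psi_t\|_\infty\le K,\qquad \|\partial_y^2\Psi_t\|_\infty\le K\omega_\delta(|y|),\qquad \|\Psi_0-\Psi_{r^2}\|_\infty\le K\omega_\delta(r).
\]
\item[(ii)] Let $\beta\in(0,8\pi)$. Almost surely $\Psi_0\in\mathcal C^{2-\eta}$, and $\Psi_0\notin\mathcal C^\alpha$ for every $\alpha\in(2-\eta,2)$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $\eta\notin\{1,2\}$ the space $\mathcal C^{2-\eta}$ is the usual H\"older space, so the estimates of \cite[Theorem 1.1]{HZ} hold with no loss in the exponent. At $\beta=8\pi$ the proof gives $\Psi_0$ the modulus of continuity $(\log(4/r))^{-1/2+\delta}$. It is suggested in \cite{HZ} that $\eta$ is a feature of the model. Theorems~\ref{thm:main} and~\ref{thm:polchinski} show that $2-\eta$ is the exact regularity of the Polchinski coupling, but does not limit the almost sure regularity of other couplings.
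\end{remark}

We turn to extreme values. A point $x\in\Omega_\epsilon$ is an $r$-local maximum of $\phi$ if $\phi_x\ge\phi_y$ whenever $|x-y|\le r$. Let
\[
m_\epsilon=\frac1{\sqrt{2\pi}}\Big(2\log\frac1\epsilon-\frac34\log\log\frac1\epsilon\Big),\qquad
\cN_r^\epsilon(\phi)=\sum_{x\ r\text{-local maximum}}\delta_{(x,\phi_x-m_\epsilon)} .
\]

\begin{theorem}\label{thm:max}
Let $\beta\in(0,8\pi]$, $\lambda>0$, $\cE\in\{\Lv,\ShG\}$ and $\Phi^{\cE_\epsilon}\sim\nu^{\cE_\epsilon}$. There is a random measure $\ZDM^\cE$ on $\Omega$, a.s.\ finite and positive on non-empty open sets, with the following property. If $r_\epsilon\to0$ and $r_\epsilon/\epsilon\to\infty$, then $\cN^\epsilon_{r_\epsilon}(\Phi^{\cE_\epsilon})$ converges in law, in the vague topology, to the Cox process with intensity $\ZDM^\cE(dx)\otimes e^{-\sqrt{8\pi}u}du$. Moreover,
\[
\max_{\Omega_\epsilon}\Phi^{\cE_\epsilon}-m_\epsilon\to\frac1{\sqrt{8\pi}}\Big(X+\log\frac{\ZDM^\cE(\Omega)}{\sqrt{8\pi}}\Big)
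\]
in law, where $X$ is an independent standard Gumbel variable.
\end{theorem}

\subsection{Literature and further directions}

Couplings to the free field through the Polchinski flow \cite{BB} were obtained for the sine-Gordon model in \cite{BH}, for $\mathcal P(\phi)_2$ in \cite{BGH}, and for the subcritical Liouville model in \cite{HZ}, each time with convergence of the maximum as an application. Hofstetter \cite{H25} later treated the Liouville and sinh-Gordon models in the $L^2$ phase $\beta<4\pi$, with a difference field in a Sobolev space of order larger than one. The papers \cite{HZ,H25} are the closest to ours. The sinh-Gordon model, the critical point, infinite volume and the extremal process are all proposed as further directions in \cite[Section 1.2]{HZ}.

The normalisation $a_\epsilon$ at $\beta=8\pi$ is that of Seneta and Heyde. In the continuum it gives the derivative martingale up to a constant \cite{DRSV,Powell}. The derivative normalisation proposed in \cite{HZ} cannot be used directly on the lattice: that potential tends to $-\infty$ exponentially fast as $\phi_x\to\infty$, so its partition function is infinite.

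The exponential model goes back to H{\o}egh-Krohn \cite{HK}, and its stochastic quantisation for $\beta<8\pi$ is carried out in \cite{HKK}. For the massless sinh-Gordon model, a mass gap was recently proved for the hierarchical model in the subcritical phase \cite{ABHZ} and on $\R^2$ in the $L^2$ phase \cite{ABBD}. We always keep $m>0$.

The Polchinski coupling moves the field slightly on every scale. Ours leaves it unchanged on most scales and moves it substantially on a few. The idea of coupling two processes so that they eventually agree is classical, see Goldstein \cite{Goldstein}. The sequential coupling controlled by entropy is Marton's \cite{Marton}. We apply it to a decomposition of the free field in both space and scale, and use the theorems of Pitt \cite{Pitt} and Strassen \cite{Strassen,KKO} to preserve the sign. That FKG gives a sign for the Liouville model was observed in \cite{HZ}.

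The proof of Theorem~\ref{thm:polchinski}(i) follows the strategy of \cite{HZ}, where the drift is bounded by the Gaussian maximum. We replace FKG by a fractional moment bound, and import a branching random walk estimate of Hu and Shi \cite{HuShi}. Theorem~\ref{thm:max} is deduced from the Gaussian case, which is due to Biskup and Louidor \cite{BL} for Dirichlet boundary conditions and to Hofstetter \cite{H21} on the torus. Joint convergence with the field, which we need, appears in the Dirichlet setting in \cite{BGL}. Our use of Cameron--Martin shifts to identify joint limits is in the spirit of \cite{Shamov}.

We do not prove that the logarithmic exponent in $\omega_\delta$ is optimal, and we give no lower bound for the Polchinski coupling at $\beta=8\pi$. Uniqueness of the infinite volume limit is not addressed.

\subsection{Notation}

Fields on $\T_L$ are identified with periodic fields on $\R^2$. We write $M(f)=\int f\,dM$ for a measure $M$, and $\Ent(\cdot|\cdot)$ for relative entropy. Total variation is normalised so that Pinsker's inequality reads $\|\cdot\|_{\rm TV}\le\sqrt{\Ent/2}$. Constants $c,C$ are deterministic and may depend on $\beta,\lambda,m$ and on auxiliary exponents, while $K$ denotes an a.s.\ finite random variable. All may change from line to line. As in \cite{HZ},
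\[
\dot c_t=e^{-t(-\Delta+m^2)},\qquad q_t=\dot c_{t/2},\qquad c_t=\int_0^t\dot c_s\,ds .
\]
On $\Omega$, for $t=r^2\le1$, we use the standard estimates
\begin{equation}\label{eq:cov}
2\pi c_t(x,y)=\log_+\frac r{|x-y|}+O(1),\qquad 2\pi(c_\infty-c_t)(x,y)=\log\frac1{|x-y|\vee r}+O(1).
\end{equation}

\section{Multiplicative chaos and renormalised potential}

\subsection{Gaussian multiplicative chaos: moments and entropy}

We recall the facts about \eqref{eq:gmc} that we use. The limits exist in probability and are a.s.\ non-zero, finite and without atoms. Their total masses have finite moments of every order $\theta\in(0,4/\gamma^2)$. For $\gamma<2$ the convergence also holds in $L^\theta$ for $1\le\theta<4/\gamma^2$. See \cite{Kahane,Berestycki,Shamov} for $\gamma<2$, and \cite{DRSV}, \cite[Theorem 5.3]{JSW} and \cite{Powell} for $\gamma=2$. The critical results require the covariance minus its logarithmic part to lie in $H^s_{\rm loc}$ for some $s>2$. This holds here because the leading singularity of that remainder is $|x-y|^2\log|x-y|$.

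Fix a sequence $\epsilon\to0$ along which both limits exist a.s. Let $\mathcal G$ be the set of $\phi$ for which they exist, and put $v_0=\infty$ outside $\mathcal G$. The set $\mathcal G$ is invariant under translations and under addition of continuous functions, and
\begin{equation}\label{eq:shift}
M^\pm(\phi+f)=e^{\pm\sqrt\beta f}M^\pm(\phi),\qquad \phi\in\mathcal G,\ f\in C(\T_L).
\end{equation}

We also use Kahane's inequality \cite{Kahane}. For bounded centred Gaussian fields $X$, the expectation of a convex function of $\int e^{X-\frac12\operatorname{Var}X}dx$ increases with the pointwise covariance. Adding a constant to the covariance multiplies the integral by an independent lognormal variable. Hence two fields whose covariances differ by $O(1)$ give comparable moments. This passes to the limit in \eqref{eq:gmc}: for $\theta<1$ through the bounded convex functions $u\mapsto e^{-su}$, and for $\theta\ge1$ by convergence in $L^\theta$.

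\begin{lemma}\label{lem:scaling}
Let $t=r^2\le1$, let $\zeta$ be the centred Gaussian field on $\Omega$ with covariance $c_t$, and let $B$ be a ball of radius $r$. For $\theta\in(0,4/\gamma^2)$,
\[
\E\big[M^\pm(\zeta)(B)^\theta\big]\le Cr^{(2+\gamma^2/2)\theta}.
\]
If $\gamma<2$, then also $\E[M^\pm(\zeta)(B)]\ge cr^{2+\gamma^2/2}$.
\end{lemma}

\begin{proof}
The field $\zeta$ is a free field minus a smooth field, so it lies in $\mathcal G$ a.s. By covering, it suffices to consider radius $r/4$. By \eqref{eq:cov}, the field $y\mapsto\zeta(x+ry)$ on $\{|y|\le1/4\}$ has the covariance of the free field up to $O(1)$. The change of variables and of the mollification scale in \eqref{eq:gmc} produces the factor $r^{2+\gamma^2/2}$, because $a_{r\epsilon}/a_\epsilon\to1$. Now apply Kahane's inequality.
\end{proof}

\begin{lemma}\label{lem:entropy}
There is $h<\infty$ such that $\Ent(\nu_L^\cE|\nu_L^\GFF)\le hL^2$ for all $L\in\N$.
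\end{lemma}

\begin{proof}
Since $v_0\ge0$, the entropy is at most $-\log\cZ_L$. Let $(f_i)$ be the partition of unity on $\T_L$ formed by the $16L^2$ tent functions of the grid $\frac14\Z^2$, and set $U_i=\lambda(M^++M^-)(f_i)$. Then $v_0\le\sum_iU_i$.

The Gaussian correlation inequality \cite{Royen} implies that even log-concave functions of a centred Gaussian vector are positively correlated. After mollifying and passing to Riemann sums, $e^{-U_i}$ is such a function, and so are products of these. By bounded convergence, $\cZ_L\ge\prod_i\E[e^{-U_i}]$.

On the support of $f_i$ the covariances of $\nu_L^\GFF$ and $\nu_1^\GFF$ differ by $O(1)$, uniformly in $L$. Kahane's inequality gives $\E[U_i^{1/2}]\le C$, and hence $\E[e^{-U_i}]\ge c$.
\end{proof}

\subsection{Convergence of the lattice potential}

For $\beta<8\pi$ the next statement follows from \cite{Shamov}, as in \cite{HZ}. To include $\beta=8\pi$ we use the following theorem of Junnila and Saksman \cite[Theorem 1.1]{JS}. Let $X_n,\tilde X_n$ be centred Gaussian fields on $\Omega$ with smooth covariances. Assume that the difference of the covariances is uniformly bounded and tends to zero uniformly away from the diagonal. If, for some constants $b_n>0$, the measures $b_ne^{\tilde X_n-\frac12\operatorname{Var}\tilde X_n}dx$ converge in law to a measure without atoms, then the corresponding measures for $X_n$ have the same limit in law.

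\begin{proposition}\label{prop:lattice}
Let $\phi^\epsilon\sim\nu^{\GFF_\epsilon}$ and $\phi\sim\nu^\GFF$. For a suitable $c_\beta>0$, the triple $(\phi^\epsilon,M^{+,\epsilon},M^{-,\epsilon})$ converges in law to $(\phi,M^+(\phi),M^-(\phi))$, with the topology of $H^{-\kappa}(\Omega)$ for the fields and the weak topology for the measures.
\end{proposition}

\begin{proof}
Convergence of $\phi^\epsilon$ is clear from its Fourier series. The lattice Green function $c^\epsilon_\infty(x,y)$ equals $-\frac1{2\pi}\log(|x-y|\vee\epsilon)+O(1)$ and converges to $c_\infty$ uniformly away from the diagonal. Also $c_\infty^\epsilon(0,0)+\frac1{2\pi}\log\epsilon$ converges. These are standard lattice estimates, see \cite{BH} and \cite[Appendix A]{HZ}. The covariance of $\phi*\rho_\epsilon$ has the same three properties.

Extend $\phi^\epsilon$ as a piecewise constant function and convolve it with $\rho_{\epsilon^2}$. This changes the field only on a set of area $O(\epsilon)$, so it changes the normalised exponential measure by $O(a_\epsilon\epsilon)$ in expected total variation. The theorem just quoted therefore shows that $M^{+,\epsilon}\to M^+$ in law, if $c_\beta$ is chosen to match the constant terms in the two variances.

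Let $f$ be a real trigonometric polynomial and $F$ be bounded and continuous. Since $c_\infty^\epsilon f\to c_\infty f$ uniformly, the Cameron--Martin formula and \eqref{eq:shift} give
\[
\E\big[e^{\avg{\phi^\epsilon,f}}F(M^{+,\epsilon})\big]
=e^{\frac12\avg{f,c_\infty^\epsilon f}}\E\big[F(e^{\sqrt\beta c^\epsilon_\infty f}M^{+,\epsilon})\big]
\to\E\big[e^{\avg{\phi,f}}F(M^+(\phi))\big].
\]
The functions $e^{\avg{\phi,f}}$ are total in $L^2(\nu^\GFF)$. Thus in every subsequential joint limit the second component is $M^+(\phi)$. By symmetry the third is $M^-(\phi)$.
\end{proof}

\subsection{Renormalised potential and Polchinski coupling}\label{ssec:polchinski}

Here $L=1$. For $t\in(0,\infty]$ and $\varphi\in C(\Omega)$, define the renormalised potential by $e^{-v_t(\varphi)}=\E[e^{-v_0(\varphi+\zeta)}]$, where $\zeta$ is centred Gaussian with covariance $c_t$. The renormalised measure has density $e^{-v_t}/\cZ$ with respect to the centred Gaussian measure with covariance $c_\infty-c_t$.

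By \eqref{eq:shift} and the boundedness of $u^ke^{-u}$ on $[0,\infty)$, the function $e^{-v_t}$ is smooth on $C(\Omega)$ with bounded derivatives. The gradient of $v_t$ is the finite signed measure
\begin{equation}\label{eq:gradient}
\nabla v_t(\varphi)=\sqrt\beta\,e^{v_t(\varphi)}\,\E\big[(V^+-V^-)(\varphi+\zeta)\,e^{-v_0(\varphi+\zeta)}\big].
\end{equation}

\begin{lemma}\label{lem:gradient}
For all $t>0$ we have $e^{-v_t(\varphi)}|\nabla v_t(\varphi)|(\Omega)\le\sqrt\beta$. If $t=r^2\le1$, $B$ is a ball of radius $r$, and $\theta\in(0,1]$ satisfies $\theta<4/\gamma^2$, then
\[
e^{-v_t(\varphi)}|\nabla v_t(\varphi)|(B)\le C\big(r^{2+\gamma^2/2}e^{\sqrt\beta\|\varphi\|_\infty}\big)^\theta .
\]
\end{lemma}

\begin{proof}
In \eqref{eq:gradient} use $v_0e^{-v_0}\le1$ for the first bound. For the second use $V(B)e^{-v_0}\le V(B)e^{-V(B)}\le V(B)^\theta$, and then \eqref{eq:shift} and Lemma~\ref{lem:scaling}.
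\end{proof}

Let $\psi$ be smooth and $\chi=c_t\psi$. Let $\E'$ denote expectation under the law of $\zeta$ reweighted by $e^{-v_0(\varphi+\zeta)}$. Two Gaussian integrations by parts give
\begin{equation}\label{eq:variance}
\E'\big[\avg{\zeta,\psi}^2\big]=\avg{\psi,\chi}-\beta\,\E'\big[V(\chi^2)\big]+\beta\,\E'\big[\big(V^+(\chi)-V^-(\chi)\big)^2\big],
\end{equation}
where the measures are evaluated at $\varphi+\zeta$.

We construct the coupling by a change of measure, as in F\"ollmer \cite{Follmer}. Under $\P$, let $W$ be a white noise on $(0,\infty)\times\Omega$. Let $\cF^t$ be generated by its restriction to $(t,\infty)\times\Omega$, and set
\[
\Phi_t=\int_t^\infty q_s\,dW_s,\qquad D=e^{-v_0(\Phi_0)}/\cZ,\qquad \Q=D\,\P .
\]
The measures $\P$ and $\Q$ are equivalent, and $\Phi_0\sim\nu^\cE$ under $\Q$. As $t$ decreases,
\[
D_t=\E[D|\cF^t]=e^{-v_t(\Phi_t)}/\cZ
\]
is a bounded continuous martingale with a strictly positive limit. Hence
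\begin{equation}\label{eq:Dpositive}
\inf_{t\ge0}D_t>0\qquad\text{a.s.}
\end{equation}
By \eqref{eq:gradient}, with $V^\pm$ evaluated at $\Phi_0$,
\begin{equation}\label{eq:conditional}
\nabla v_t(\Phi_t)=\sqrt\beta\,\E_\Q[V^+-V^-|\cF^t].
\end{equation}
For $t>0$, the Clark--Ocone formula yields $D_t=1-\int_t^\infty D_s\avg{q_s\nabla v_s(\Phi_s),dW_s}$. By Girsanov's theorem, $d\tilde W_s=dW_s+q_s\nabla v_s(\Phi_s)ds$ is a white noise under $\Q$, and its part on $(0,t)$ is independent of $\cF^t$. Therefore
\begin{equation}\label{eq:sde}
\Phi_t=\Phi_t^\GFF+\Psi_t,\qquad \Phi_t^\GFF=\int_t^\infty q_s\,d\tilde W_s,\qquad \Psi_t=-\int_t^\infty\dot c_s\nabla v_s(\Phi_s)\,ds .
\end{equation}
The identity extends to $t=0$ as a limit of distributions. This is the Polchinski coupling. For the subcritical Liouville model, \eqref{eq:sde} is the equation solved in \cite[Section 3]{HZ}. Pathwise uniqueness is proved there, so the two couplings have the same law.

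\section{Coupling to the Gaussian free field}

\subsection{Coupling under an entropy bound}

Theorem~\ref{thm:main} is an instance of a result that does not refer to the form of the interaction.

\begin{theorem}\label{thm:general}
Let $(L_k)$ be a sequence in $\N$ that is constant or tends to infinity. Let $\nu_k=F_k\nu_{L_k}^\GFF$ be translation invariant probability measures with $\Ent(\nu_k|\nu_{L_k}^\GFF)\le hL_k^2$. Then $(\nu_k)$ is tight on $H^{-\kappa}_{\rm loc}(\R^2)$. Every limit point has a translation invariant coupling to the free field, on the torus or on the plane respectively, whose difference field is a.s.\ entire.

Suppose in addition that each $F_k$ is bounded and that $f\mapsto F_k(\phi+f)$ is continuous and decreasing on $C(\T_{L_k})$ for every $\phi$. Then the difference can also be taken non-positive.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lattice convergence follows from Proposition~\ref{prop:lattice}, since $e^{-v_0^\epsilon}\le1$ and $\cZ>0$. The rest follows from Theorem~\ref{thm:general} and Lemma~\ref{lem:entropy}. For $\cE=\Lv$ the additional hypothesis holds by \eqref{eq:shift}.
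\end{proof}

\subsection{Decomposition of the Gaussian field into cells}

Let $E$ be the separable Banach space of $f\in C(\R^2)$ with $(1+|x|)^3f(x)\to0$ at infinity, with the weighted supremum norm and the pointwise order. Given scales $\infty=t_0>t_1>t_2>\cdots\to0$ and a white noise $W$ on $(0,\infty)\times\R^2$, define
\[
\zeta_n(x)=\int_{t_n}^{t_{n-1}}\!\!\int_{[0,1)^2}q_t(x-w)\,W(dt,dw),\qquad q_t(x)=\frac1{2\pi t}e^{-m^2t/2-x\cdot x/2t}.
\]
Since $t_n>0$, this formula makes sense for $x\in\C^2$ and defines a random entire function. On $\{|\operatorname{Im}x|\le1\}$ its variance decays exponentially, so the mean value property shows that $\zeta_n\in E$ a.s. Let $\mu_n$ be its law. This is a centred Gaussian measure with a pointwise non-negative covariance. Put $\mu=\bigotimes_n\mu_n$.

For an array $\xi\in E^{\N\times\Z^2}$ we call $\xi_{n,z}$ a \emph{cell} and $(\xi_{n,z})_{n\in\N}$ a \emph{column}, and we set
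\begin{equation}\label{eq:series}
\Phi(\xi)=\sum_{z\in\Z^2}\sum_{n\in\N}\xi_{n,z}(\cdot-z).
\end{equation}
If the columns are independent with law $\mu$, then $\Phi(\xi)$ is the free field on $\R^2$. If they are $L$-periodic in $z$ and otherwise independent, it is the free field on $\T_L$. In both cases the terms with $n\le j$ sum to a field with covariance $c_\infty-c_{t_j}$.

Let $B_R\subset\R^2$ and $U_R\subset\C^2$ be the open balls of radius $R$ centred at $0$. The following two lemmas are proved in Section~\ref{ssec:proof-general}.

\begin{lemma}\label{lem:columns}
Let $\xi$ be a random array in which each column has relative entropy at most $h$ with respect to $\mu$. For all $R,\kappa>0$, the series \eqref{eq:series} converges in mean square in $H^{-\kappa}(B_R)$. The rate of convergence and the second moment are bounded uniformly over the laws of such arrays. The subseries over $|z|\ge4R+8$ a.s.\ extends holomorphically to $U_R$.
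\end{lemma}

\begin{lemma}\label{lem:ordered}
Let $S$ be a Polish probability space and let $(g_s\mu_n)_{s\in S}$ be probability measures, with $g$ jointly measurable. There is a measurable family of couplings $(\xi,\xi')$ of $g_s\mu_n$ and $\mu_n$, defined for a.e.\ $s$, with
\[
\P(\xi\ne\xi')=\|g_s\mu_n-\mu_n\|_{\rm TV}.
\]
If each $g_s$ is bounded, continuous and decreasing, one can also achieve $\xi\le\xi'$.
\end{lemma}

\subsection{Control of the Gaussian maximum along all scales}

For Theorem~\ref{thm:polchinski} we need the second order term of the Gaussian maximum. With $\Phi_t$ as in Section~\ref{ssec:polchinski} and $t\in(0,1]$, put
\[
X_t=\sqrt{2\pi}\,\Phi_t,\qquad Y_t=t\,e^{\|X_t\|_\infty},\qquad \ell_t=\log(4/t).
\]

\begin{theorem}\label{thm:gaussmax}
For $a\in(0,2)$ and $\delta>0$ we have $\E[Y_t^a]\le C\ell_t^{-3a/4+\delta}$ under $\P$. Consequently, for all such $a$ and $\delta$,
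\begin{equation}\label{eq:integral}
\int_0^1Y_t^a\,\ell_t^{3a/4-1-\delta}\,\frac{dt}t<\infty\qquad\text{a.s.}
\end{equation}
\end{theorem}

\section{Proofs of the main results}

\subsection{Analytic coupling: Proof of Theorem~\ref{thm:general}}\label{ssec:proof-general}

\begin{proof}[Proof of Lemma~\ref{lem:columns}]
Let $\Xi$ be a real function of one column which under $\mu$ is a centred Gaussian variable of variance $\sigma^2$. The entropy inequality gives
\[
\E[\Xi^2]/4\sigma^2\le h+\log\E_\mu e^{\Xi^2/4\sigma^2}\le h+1/2 .
\]
Summing over an orthonormal basis extends this bound to Gaussian variables in a Hilbert space $\mathcal H$. By Minkowski's inequality in $z$, for every finite $J\subset\N\times\Z^2$,
\begin{equation}\label{eq:columnbound}
\Big(\E\Big\|\sum_{(n,z)\in J}\xi_{n,z}(\cdot-z)\Big\|_{\mathcal H}^2\Big)^{1/2}
\le\sqrt{4h+2}\,\sum_z\Big(\sum_{n:(n,z)\in J}\E\|\zeta_n(\cdot-z)\|_{\mathcal H}^2\Big)^{1/2}.
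\end{equation}
If $x\in U_R$, $|z|\ge4R+8$ and $w\in z+[0,1)^2$, then $\operatorname{Re}[(x-w)\cdot(x-w)]\ge|z|^2/2$. Hence
\[
\sum_n\E|\zeta_n(x-z)|^2\le\int_0^\infty(2\pi t)^{-2}e^{-m^2t-|z|^2/2t}dt\le Ce^{-c|z|}.
\]
Taking for $\mathcal H$ the square integrable holomorphic functions on $U_R$ proves the last claim.

For $\mathcal H=H^{-\kappa}(B_R)$ the same bound controls these distant $z$. For each of the finitely many other $z$, the inner sum in \eqref{eq:columnbound} is at most the second moment of the planar free field in $\mathcal H$, which is finite. The right hand side of \eqref{eq:columnbound} is therefore finite for $J=\N\times\Z^2$, and it does not depend on the law of $\xi$. Dominated convergence proves the other claims.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ordered}]
Place the measure $(g_s\wedge1)\mu_n$ on the diagonal. The remainders $(g_s-1)_+\mu_n$ and $(1-g_s)_+\mu_n$ have equal mass, and any coupling of them completes a maximal coupling. For the first claim take their normalised product.

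For the second claim, let $f$ be bounded, continuous and increasing on $E$. Pitt's theorem \cite{Pitt} states that a Gaussian vector with non-negative covariances is associated. Multilinear interpolation on fine grids, combined with a cutoff, gives positive finite rank operators that converge strongly to the identity of $E$. Thus $\int fg_s\,d\mu_n\le\int f\,d\mu_n$. Subtracting the common part yields
\[
\int f\,(g_s-1)_+\,d\mu_n\le\int f\,(1-g_s)_+\,d\mu_n .
\]
This extends to indicators of closed increasing sets $A$, by taking $f=(1-j\operatorname{dist}(\cdot,A))_+$ and $j\to\infty$. By Strassen's theorem for closed partial orders on Polish spaces \cite[Theorem 1]{KKO}, the two remainders have an ordered coupling.

To choose it measurably, integrate the remainders over $s$ and apply the same theorem on $S\times E$, where $(s,\xi)\le(s',\xi')$ means $s=s'$ and $\xi\le\xi'$. Then disintegrate with respect to $s$.
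\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
\emph{Step 1: lifting to arrays.} For any choice of the scales, let $P_k$ be the law of the $L_k$-periodic Gaussian array and let $Q_k=F_k(\Phi(\xi))P_k$. Under $Q_k$ the field $\Phi(\xi)$ has law $\nu_k$, and $\Ent(Q_k|P_k)\le hL_k^2$. Relative entropy with respect to a product measure is superadditive, and $Q_k$ is invariant under shifts of $z$. Hence each column has entropy at most $h$. Lemma~\ref{lem:columns}, applied with $\kappa/2$, and compact Sobolev embedding give tightness. We may now assume that $\nu_k\to\nu$.

\emph{Step 2: choice of scales.} Let $F_{k,t}(\varphi)=\E[F_k(\varphi+\zeta)]$, where $\zeta$ has covariance $c_t$ on $\T_{L_k}$. Let
\[
h_k(t)=L_k^{-2}\,\E\big[F_{k,t}(\varphi)\log F_{k,t}(\varphi)\big],
\]
where $\varphi$ is centred Gaussian with covariance $c_\infty-c_t$. By Jensen's inequality, $h_k(t)$ lies in $[0,h]$ and increases as $t$ decreases. Pass to a subsequence along which $h_k(2^{-j})\to\bar h(2^{-j})$ for all $j$, and let $h_*=\lim_j\bar h(2^{-j})$. Choose dyadic scales $t_n\downarrow0$ with
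\begin{equation}\label{eq:scales}
h_*-\bar h(t_n)\le4^{-n}.
\end{equation}
For these scales, the cells with $n\le j$ in one period have relative entropy $L_k^2h_k(t_j)$ under $Q_k$.

\emph{Step 3: coupling on a torus.} Order the cells $i=(n,z)$ of one period first by $n$ and then in a fixed order of $z$. Let $Q_k(\cdot|\xi_{<i})$ be the conditional law of $\xi_i$ given the earlier cells. Its density with respect to $\mu_n$ is proportional to the average of $F_k(\Phi(\xi))$ over the later cells. Periodisation is a continuous increasing map from $E$ to $C(\T_{L_k})$. Under the additional hypothesis, this density is therefore bounded, continuous and decreasing in $\xi_i$.

Generate $(\xi_i,\xi_i')$ successively. Given all earlier pairs, use the coupling of $Q_k(\cdot|\xi_{<i})$ and $\mu_n$ from Lemma~\ref{lem:ordered}. Then $\xi\sim Q_k$. Also $\xi'\sim P_k$, because $\xi'_i$ has law $\mu_n$ conditionally on the past. Under the additional hypothesis, $\xi_i\le\xi_i'$ for all $i$.

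By Pinsker's inequality, the Cauchy--Schwarz inequality and the chain rule for entropy, for $n\ge2$,
\begin{align}
\frac1{L_k^2}\sum_z\P(\xi_{n,z}\ne\xi'_{n,z})
&\le\Big(\frac1{2L_k^2}\sum_z\E\,\Ent\big(Q_k(\cdot|\xi_{<(n,z)})\,\big|\,\mu_n\big)\Big)^{1/2}\nonumber\\
&=\Big(\frac{h_k(t_n)-h_k(t_{n-1})}2\Big)^{1/2},\label{eq:marton}
\end{align}
where $z$ runs over one period. Shift both arrays by the same independent uniform element of $(\Z/L_k\Z)^2$. The resulting coupling $\pi_k$ has the same marginals and is $\Z^2$-invariant. Under it, \eqref{eq:marton} bounds the disagreement probability of every single cell of scale $n$.

\emph{Step 4: passage to the limit.} The entropy bound on the columns makes $(\pi_k)$ tight in the product topology. Let $\pi$ be a limit point. It is $\Z^2$-invariant, and $\xi'$ is the Gaussian array of the torus or of the plane. By lower semicontinuity, each column of $\xi$ still has entropy at most $h$. The partial sums of \eqref{eq:series} are continuous functions of the array, so the uniformity in Lemma~\ref{lem:columns} gives $\Phi(\xi)\sim\nu$.

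The order relation is closed, so it persists in the limit. Disagreement is an open event, so \eqref{eq:scales} and \eqref{eq:marton} give
\[
\pi(\xi_{n,z}\ne\xi'_{n,z})\le2^{-(n-1)},\qquad n\ge2 .
\]
By the Borel--Cantelli lemma, a.s.\ the two arrays differ in only finitely many cells of each column.

\emph{Step 5: regularity.} Every cell is a.s.\ entire, since its law is absolutely continuous with respect to $\mu_n$. Fix $R$ and consider
\[
\Phi(\xi)-\Phi(\xi')=\sum_{z}\sum_n(\xi_{n,z}-\xi'_{n,z})(\cdot-z).
\]
The part with $|z|<4R+8$ is a finite sum of entire functions. The rest is holomorphic on $U_R$, by Lemma~\ref{lem:columns} applied to both arrays. Since $R$ is arbitrary, the difference is entire. It is non-positive if $\xi\le\xi'$. Finally, translating both fields by an independent uniform point of $[0,1)^2$ preserves their laws and makes the coupling invariant under $\R^2$.
\end{proof}

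\begin{proof}[Proof of Remark~\ref{rem:multiscale}]
For $L=1$ there is one column, and we use the coupling of Step 3 directly. Take $\Phi^\cE_{t_j}$ to be the periodisation of $\sum_{n\le j}\xi_n$, and $\Phi_0^\GFF-\Phi^\GFF_{t_j}$ to be that of $\sum_{n>j}\xi_n'$. These are independent by construction, and $\xi_n=\xi_n'$ for all large $n$. Both properties survive the final random translation.

The first cells disagree with probability at most $\|\nu^\cE-\nu^\GFF\|_{\rm TV}\le1-\cZ\le\E[v_0]$, which is $O(\lambda)$ for $\beta<8\pi$. Replacing $4^{-n}$ by $\lambda^24^{-n}$ in \eqref{eq:scales} bounds the contribution of all other cells by $\lambda$.
\end{proof}

\subsection{Control of the Gaussian maximum: Proof of Theorem~\ref{thm:gaussmax}}

The field $X_t$ has the same law as $\dot c_{t/4}X_{t/2}$. The kernel of $\dot c_{t/4}$ is non-negative, has mass at most one, and is bounded by $C/t$. By Jensen's inequality and symmetry,
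\begin{equation}\label{eq:supintegral}
\E[Y_t^a]\le C\,\E\Big[\Big(t^3\int_\Omega e^{4X_{t/2}(x)}dx\Big)^{a/4}\Big].
\end{equation}
Choose $n$ with $4^{-n-1}<t\le4^{-n}$. Attach independent $N(0,\log2)$ variables to the dyadic squares of generations $1,\dots,n$, and let $S_n(x)$ be their sum over the squares containing $x$. By \eqref{eq:cov}, the covariance of $S_n$ is at most that of $X_{t/2}$ plus a constant, and the variances agree up to $O(1)$. Kahane's inequality for the concave function $u^{a/4}$ allows us to replace $X_{t/2}$ by $S_n$ in \eqref{eq:supintegral}, at the cost of a constant.

On the squares $u$ of generation $n$, put $U(u)=4n\log2-2S_n(u)$. This is a Gaussian branching random walk on the $4$-ary tree with
\[
\E\sum_{|u|=1}e^{-U(u)}=1,\qquad \E\sum_{|u|=1}U(u)e^{-U(u)}=0 .
\]
For such a walk, \cite[Theorem 1.6]{HuShi} states that
\[
\E\Big[\Big(\sum_{|u|=n}e^{-bU(u)}\Big)^\theta\Big]=n^{-3b\theta/2+o(1)},\qquad b>1,\quad 0<\theta<1/b .
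\]
Since $4^{-3n}\int_\Omega e^{4S_n}dx=\sum_{|u|=n}e^{-2U(u)}$, the choice $b=2$ and $\theta=a/4$ proves the moment bound. Applying it with $\delta/2$ and using Fubini's theorem gives \eqref{eq:integral}.\qed

\subsection{Estimates on the difference field: Proof of Theorem~\ref{thm:polchinski}(i)}

Take $\theta=1$ if $\gamma<2$, and $\theta<1$ close to $1$ if $\gamma=2$. For $t=r^2\le1$ we have
\[
r^{2+\gamma^2/2}e^{\sqrt\beta\|\Phi_t\|_\infty}=r^{2-\eta}Y_t^\gamma .
\]
Cover $\Omega$ by balls of radius $r$ and use the Gaussian decay of the heat kernel. Lemma~\ref{lem:gradient} and \eqref{eq:Dpositive} then bound the spatial derivatives of order $k\le2$ by
\[
\|\partial^k\dot c_t\nabla v_t(\Phi_t)\|_\infty\le Kr^{-2-k}\big(r^{2-\eta}Y_t^\gamma\big)^\theta .
\]
For $t\ge1$ the left hand side is at most $Ke^{-m^2t}$. Thus the scales in $I_j=[4^{-j-1},4^{-j}]$ contribute at most $K2^{jk}A_j$ to the $k$-th derivatives of any $\Psi_s$, where
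\[
A_j=\int_{I_j}\big(t^{1-\eta/2}Y_t^\gamma\big)^\theta\,\frac{dt}t .
\]
We claim that
\begin{equation}\label{eq:tail}
\sum_{j\ge n}A_j\le K\omega_\delta(2^{-n}),\qquad n\ge0 .
\end{equation}
If $\gamma<2$, take $a\in(\gamma,2)$ and $\delta'>0$. H\"older's inequality and \eqref{eq:integral} give
\[
A_j\le C2^{-j(2-\eta)}\Big(\int_{I_j}Y_t^a\frac{dt}t\Big)^{\gamma/a}\le K2^{-j(2-\eta)}(j+1)^{-(3a/4-1-\delta')\gamma/a}.
\]
The last exponent tends to $-\gamma/4$ as $a\uparrow2$ and $\delta'\downarrow0$. Summing over $j$ proves \eqref{eq:tail}. If $\gamma=2$, then $\eta=2$, and \eqref{eq:integral} with $a=2\theta$ gives
\[
\sum_{j\ge n}A_j=\int_0^{4^{-n}}Y_t^{a}\,\frac{dt}t\le K(n+1)^{-(3a/4-1-\delta')}.
\]
This exponent tends to $-1/2=-\gamma/4$, which again proves \eqref{eq:tail}.

It follows that the integral defining $\Psi_0$ converges in $C(\Omega)$, and that the first and third estimates hold. For $2^{-n-1}<|y|\le2^{-n}$, use second derivatives on the scales $j<n$ and the supremum norm on the others. This gives
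\[
\|\partial_y^2\Psi_s\|_\infty\le K\Big(4^{-n}+\sum_{j<n}4^{j-n}A_j+\sum_{j\ge n}A_j\Big)\le K\omega_\delta(2^{-n}),
\]
because $\eta>0$. When $\eta>1$, the same computation with $2^{j-n}$ in place of $4^{j-n}$ bounds first differences by $K\omega_\delta(|y|)$.\qed

\subsection{Optimality of the exponent: Proof of Theorem~\ref{thm:polchinski}(ii)}

That $\Psi_0\in\mathcal C^{2-\eta}$ follows from part (i). Fix $\alpha\in(2-\eta,2)$ and $R>0$. Let $A$ be the event that $\|\partial_y^2\Psi_0\|_\infty\le R|y|^\alpha$ for all $y\in\R^2$. We show that $\Q(A)=0$. The idea is that near a thick point the interaction lowers the conditional variance of the field, and this forces $\Psi_0$ to fluctuate.

Choose $a\in(0,2)$ with $2+\gamma^2/2-a\gamma<\alpha$. Choose $p\in(1,2)$ with $p<4/\gamma^2$, and let $p'$ be its conjugate exponent. Throughout, $s=r^2$ is small.

\emph{Step 1: a good point.} Call $x$ \emph{good} if
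\[
X_s(x)\ge a\log(1/r)\quad\text{and}\quad|X_s(y)-X_s(x)|\le N(1+|y-x|/r)\ \text{ for all }y\in\Omega .
\]
Take $a'\in(a,2)$ and let $\mathfrak m_s=e^{a'X_s-\frac12a'^2\operatorname{Var}X_s}dx$. Its total mass converges to a subcritical chaos mass, which is a.s.\ positive \cite{Kahane}. By the Cameron--Martin formula, the expected $\mathfrak m_s$-mass of the points that are not good equals the probability that $0$ is not good for the field $X_s+a'\operatorname{Cov}(X_s(0),X_s(\cdot))$.

For this shifted field the first condition holds with probability tending to one, by \eqref{eq:cov}. The shift is $C/r$-Lipschitz. Moreover $\E[(X_s(y)-X_s(y'))^2]\le C\log(1+|y-y'|^2/r^2)$, so Dudley's bound gives
\[
\E\sup_{|y|\le2^kr}|X_s(y)-X_s(0)|\le C(k+1).
\]
The second condition therefore fails with probability $O(1/N)$. Thus a good point exists with probability tending to one as $s\to0$ and then $N\to\infty$.

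Let $E_s\in\cF^s$ be the event that a good point exists and that
\[
D_s\ge1/N,\qquad Y_s\le1,\qquad \E\big[|D-D_s|^{p'}\big|\cF^s\big]^{1/p'}\le\epsilon_s .
\]
Let $\epsilon_s\to0$ sufficiently slowly. By \eqref{eq:Dpositive}, Theorem~\ref{thm:gaussmax}, bounded martingale convergence and $\Q\le\P/\cZ$,
\begin{equation}\label{eq:goodevent}
\lim_{N\to\infty}\liminf_{s\to0}\Q(E_s)=1 .
\end{equation}
On $E_s$ choose a good point $x$ in an $\cF^s$-measurable way, and put $b=r^{2+\gamma^2/2}e^{\gamma X_s(x)}$. Then $r^\alpha=o(b)$ and $b\le r^{2-\eta}$. Below we work on $E_s$, and constants may depend on $N$ and $R$. We write $\E_s$ and $\|\cdot\|_p$ for the expectation and norm under $\Q(\cdot|\cF^s)$.

\emph{Step 2: loss of variance.} Let $p_t$ be the kernel of $e^{t\Delta}$ on $\Omega$, and put
\[
\psi=p_s(x,\cdot)-p_{2s}(x,\cdot),\qquad\chi=c_s\psi,\qquad\sigma^2=\avg{\psi,\chi}.
\]
For a function of the form $\bar\chi(y)=Ce^{-c|y-x|^2/s}$ we have $\dot c_t|\psi|\le\bar\chi/s$ for all $t\le s$. Hence $|\chi|\le\bar\chi$ and $\sigma\le C$. On the ball $B(x,r)$ the planar heat kernel satisfies $\partial_tp_t\le-\frac3{4t}p_t$ for $t\ge s$, and the periodic images are negligible. Hence $\chi\ge c$ on this ball.

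Cover $\Omega$ by balls of radius $r$ and apply Lemma~\ref{lem:scaling}, \eqref{eq:shift} and Minkowski's inequality. Since $x$ is good, $|X_s(y)|\le X_s(x)+N(1+|y-x|/r)$, and the decay of $\bar\chi$ absorbs this linear growth. Using also $\lambda_+>0$, we obtain under $\P$
\[
\E\big[V(\bar\chi)^p\big|\cF^s\big]\le Cb^p,\qquad \E\big[V(\chi^2)\big|\cF^s\big]\ge cb .
\]
The density of $\Q(\cdot|\cF^s)$ with respect to $\P(\cdot|\cF^s)$ is $D/D_s$. It is at most $Ce^{-v_0}$, and is within $N\epsilon_s$ of $1$ in conditional $L^{p'}$. Since $V(\bar\chi)^2e^{-v_0}\le CV(\bar\chi)^p$, it follows for small $s$ that
\begin{equation}\label{eq:Vbounds}
\|V(\bar\chi)\|_p\le Cb,\qquad \E_s[V(\chi^2)]\ge cb,\qquad \E_s[V(\bar\chi)^2]\le Cb^p=o(b).
\end{equation}
Then \eqref{eq:variance} gives $\E_s[\avg{\Phi_0-\Phi_s,\psi}^2]\le\sigma^2-cb$.

\emph{Step 3: conclusion.} By \eqref{eq:sde}, $\avg{\Phi_0-\Phi_s,\psi}=G+F$, where $F=\avg{\Psi_0-\Psi_s,\psi}$ and $G$ is conditionally $N(0,\sigma^2)$. Since $(G+F)^2\ge G^2+2FG$, Step 2 implies $\E_s[FG]\le-cb$. By \eqref{eq:conditional}, conditional Jensen and \eqref{eq:Vbounds},
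\[
\|F\|_p\le\sqrt\beta\int_0^s\|V(\dot c_t|\psi|)\|_p\,dt\le Cb .
\]
Write $T=\avg{\Psi_0,\psi}=F+u$, where $u$ is $\cF^s$-measurable. On $A$ we have $|T|\le Cr^\alpha=o(b)$, because the heat kernel is even.

Let $\varrho=\Q(A^c|\cF^s)$ and suppose that $\varrho\le1/2$. Averaging $|u|\le|T|+|F|$ over $A$ gives $|u|\le Cb$, and so $\|T\|_p\le Cb$. Since $G$ is conditionally centred,
\[
cb\le|\E_s[TG]|\le o(b)+\|T\|_p\|G\mathbf 1_{A^c}\|_{p'}\le o(b)+Cb\,\varrho^{1/(2p')}.
\]
Hence $\Q(A|\cF^s)\le1-c$ on $E_s$ for all small $s$. As $\Q(A|\cF^s)\to\mathbf 1_A$ a.s., we conclude that $\Q(A\cap E_s)\to0$. By \eqref{eq:goodevent}, $\Q(A)=0$. Taking countably many $R$ and $\alpha$ completes the proof.\qed

\subsection{Absence of moments: Proof of Proposition~\ref{prop:moments}}

For $k\in2\pi\Z^2\setminus\{0\}$, let $w^2=|k|^2+m^2$, $\psi_1=\sqrt2\,w\cos(k\cdot x)$ and $\psi_2=\sqrt2\,w\sin(k\cdot x)$. Then $\avg{\phi,\psi_i}$ is standard normal under $\nu^\GFF$. Let $\hat V(k)$ be the Fourier coefficient of $V^+-V^-$. By \eqref{eq:variance} with $t=\infty$ and $\varphi=0$,
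\[
\sum_{i=1}^2\big(1-\E_{\nu^\cE}\avg{\phi,\psi_i}^2\big)=2\beta w^{-2}\,\E_{\nu^\cE}\big[v_0-|\hat V(k)|^2\big].
\]
The measures $V^\pm$ have no atoms and $\E_{\nu^\cE}[v_0^2]<\infty$. By Wiener's lemma and dominated convergence, $\E_{\nu^\cE}|\hat V(k)|^2\to0$ along some sequence $|k|\to\infty$. Along this sequence, for one choice $\psi\in\{\psi_1,\psi_2\}$, any coupling with difference $\Phi^\Delta$ satisfies
\[
cw^{-2}\le\big|\E\big[\avg{\Phi^\Delta,\psi}\avg{\Phi^\cE+\Phi^\GFF,\psi}\big]\big|
\le C\|\avg{\Phi^\Delta,\psi}\|_{L^{8/7}}\le C\|\avg{\Phi^\Delta,\psi}\|_{L^1}^{3/4}.
\]
Here we used H\"older's inequality, interpolation between $L^1$ and $L^2$, and the uniform moment bounds that follow from $\nu^\cE\le\nu^\GFF/\cZ$. If $\E\|\Phi^\Delta\|_{C^4}$ were finite, the right hand side would be $O(w^{-9/4})$, a contradiction.\qed

\section{Convergence of the maximum}

Put $\alpha=\sqrt{8\pi}$. We use two results for the discrete free field $\phi^\epsilon$ on $\Omega_\epsilon$. First, $\max\phi^\epsilon-m_\epsilon$ is tight \cite[Theorem 1.1 with $z=0$]{BH}. Second, for every sequence $r_\epsilon$ as in Theorem~\ref{thm:max}, the process $\cN^\epsilon_{r_\epsilon}(\phi^\epsilon)$ converges in law to a Cox process $\cN$ with intensity $\ZDM(dx)\otimes e^{-\alpha u}du$ \cite[Theorem 1.1 with $z=0$]{H21}. The measure $\ZDM$ is a.s.\ finite and positive on non-empty open sets, and its law does not depend on $r_\epsilon$.

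By the law of large numbers, $\ZDM=\lim_{j\to\infty}\alpha e^{-\alpha j}\cN(\cdot\times[-j,0])$ is a measurable function $\ZDM(\cN)$ of the process. We show that the Cox structure survives conditioning on the field. For a bounded measurable $F$, let $\bar F(\ZDM)$ be its mean under the Poisson process with intensity $\ZDM(dx)\otimes e^{-\alpha u}du$.

\begin{lemma}\label{lem:joint}
For $r_\epsilon=\epsilon^{3/4}$, the pair $(\phi^\epsilon,\cN^\epsilon_{r_\epsilon}(\phi^\epsilon))$ converges in law to a pair $(\phi,\cN)$ with
\[
\E[F(\cN)\,|\,\phi]=\E[\bar F(\ZDM(\cN))\,|\,\phi]
\]
for all bounded measurable $F$.
\end{lemma}

\begin{proof}
Let $f$ be a real trigonometric polynomial. The functions $g^\epsilon=c_\infty^\epsilon f$ are uniformly Lipschitz and converge uniformly to $g=c_\infty f$. Suppose that $x$ is an $r_\epsilon$-local maximum of exactly one of $\phi^\epsilon$ and $\phi^\epsilon+g^\epsilon$. Then some $y\ne x$ with $|x-y|\le r_\epsilon$ satisfies $|\phi^\epsilon_x-\phi^\epsilon_y|\le Cr_\epsilon$.

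For fixed $N$, the Gaussian tail bound gives $\P(\phi_x^\epsilon\ge m_\epsilon-N)\le C\epsilon^2\log^{3/2}(1/\epsilon)$. The conditional variance of $\phi^\epsilon_y$ given $\phi^\epsilon_x$ is at least its conditional variance given all other sites, which is $(4+m^2\epsilon^2)^{-1}$. The expected number of such points $x$ above $m_\epsilon-N$ is therefore at most
\[
C\log^{3/2}(1/\epsilon)\,(r_\epsilon/\epsilon)^2\,r_\epsilon=C\epsilon^{1/4}\log^{3/2}(1/\epsilon)\to0 .
\]
Consequently $\cN^\epsilon_{r_\epsilon}(\phi^\epsilon+g^\epsilon)$ converges in law to $\tau_g\cN$, the image of $\cN$ under $(x,u)\mapsto(x,u+g(x))$. By the Cameron--Martin formula, every subsequential limit $(\phi,\cN)$ satisfies
\begin{equation}\label{eq:CM}
\E\big[e^{\avg{\phi,f}}F(\cN)\big]=e^{\frac12\avg{f,g}}\,\E[F(\tau_g\cN)].
\end{equation}
This holds first for bounded continuous $F$, and then for all bounded measurable $F$. It determines the law of $(\phi,\cN)$.

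The process $\tau_g\cN$ is again a Cox process of the same form, with $\ZDM$ replaced by $e^{\alpha g}\ZDM$. The right hand side of \eqref{eq:CM} therefore vanishes when $F$ is replaced by $F-\bar F\circ\ZDM$. Since the functions $e^{\avg{\phi,f}}$ are total in $L^2(\nu^\GFF)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Let first $r_\epsilon=\epsilon^{3/4}$. In Proposition~\ref{prop:lattice} the limit of $v_0^\epsilon$ is a function of $\phi$. Together with Lemma~\ref{lem:joint}, this shows that under the free field $(\phi^\epsilon,v_0^\epsilon,\cN^\epsilon_{r_\epsilon})$ converges in law to $(\phi,v_0(\phi),\cN)$. Hence, for bounded continuous $F$,
\[
\E\big[F(\cN^\epsilon_{r_\epsilon}(\Phi^{\cE_\epsilon}))\big]\to\cZ^{-1}\E\big[e^{-v_0(\phi)}F(\cN)\big]=\cZ^{-1}\E\big[e^{-v_0(\phi)}\bar F(\ZDM)\big].
\]
The limit is thus a Cox process, and $\ZDM^\cE$ has the law of $\ZDM$ reweighted by $e^{-v_0(\phi)}/\cZ$. By absolute continuity it has the stated almost sure properties.

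If $r_\epsilon\le r_\epsilon'$ are two admissible sequences, then $\cN^\epsilon_{r'_\epsilon}\le\cN^\epsilon_{r_\epsilon}$. Under the free field both have the same limit in law, so their difference tends to zero in probability. The densities of $\nu^{\cE_\epsilon}$ are uniformly bounded, so the same holds under $\nu^{\cE_\epsilon}$. Comparing both $r_\epsilon$ and $\epsilon^{3/4}$ with their minimum extends the result to every admissible sequence.

The bound on the densities also shows that $\max\Phi^{\cE_\epsilon}-m_\epsilon$ is tight. No points escape to height $+\infty$, and therefore
\[
\P\big(\max_{\Omega_\epsilon}\Phi^{\cE_\epsilon}-m_\epsilon\le u\big)\to\E\big[\exp\big(-\alpha^{-1}\ZDM^\cE(\Omega)e^{-\alpha u}\big)\big].
\]
This is the asserted randomly shifted Gumbel law.
\end{proof}

\end{document}
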